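\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{font=\normalfont, label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
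\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Dst}{\mathrm{D}_{\mathrm{st}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hY}{\widehat{Y}}

\title[Stability conditions and resolutions of isolated singularities]{Stability conditions on varieties with isolated log terminal singularities and their resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective variety of any dimension with isolated log terminal singularities. We construct a resolution $\pi\colon\tX\to X$ such that every Bridgeland stability condition on $\Db(X)$ descends from a weak stability condition on $\Db(\tX)$.

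The main step is to construct perverse coherent sheaves with no bound on the dimension of the fibres: $\Db(\tX)$ has a bounded t-structure for which $\mathbf{R}\pi_\ast$ is exact. For this we factor $\pi$ into contractions indexed by a Farey sequence, and we put a t-structure on the kernel of each factor using Li's stability conditions on projective space.

The results hold more generally for isolated rational singularities of log canonical type.
\end{abstract}

\maketitle

\section{Introduction}

Every projective variety carries Bridgeland stability conditions, by \cite{Li26} in the smooth case and by \cite{LLL+26} in general. Much less is known about how stability on a singular variety compares with stability on a resolution. For a surface with an ADE singularity, Chou \cite{Cho24} obtained a stability condition by descending a weak stability condition from the minimal resolution, and suggested this as a model for higher dimensions.

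We prove such a descent theorem for all isolated log terminal singularities. Say that a singular point of $X$ is \emph{of log canonical type} if, near this point, $(X,\Delta)$ is log canonical for some effective $\QQ$-divisor $\Delta$. Log terminal singularities, and hence canonical and terminal ones, are rational and of log canonical type.

\begin{theorem}\label{main1}
Let $X$ be a complex projective variety whose singularities are isolated, rational and of log canonical type. There is a projective resolution $\pi\colon\tX\to X$ with the following property. For every Bridgeland stability condition $\sigma_X=(Z_X,\cA)$ on $\Db(X)$ there is a weak stability condition $\sigma_{\tX}=(Z_{\tX},\cB)$ on $\Db(\tX)$ such that:
\begin{enumerate}
\item[(1)] $Z_{\tX}=Z_X\circ\pi_\ast$, and $\pi_\ast$ restricts to an exact functor $\cB\to\cA$;
\item[(2)] the pushforward of a $\sigma_{\tX}$-semistable object is zero or $\sigma_X$-semistable;
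\item[(3)] every $\sigma_X$-semistable object is the pushforward of a $\sigma_{\tX}$-semistable object.
\end{enumerate}
\end{theorem}

Here and below, functors between derived categories are derived. The difficulty lies in the heart $\cB$. If the fibres of $\pi$ have dimension at most one, the kernel of $\pi_\ast$ is closed under standard truncation, and this gives Bridgeland's perverse coherent sheaves \cite{Bri02}. For larger fibres the kernel inherits no t-structure from the standard one. We show that on a suitable resolution it has one nevertheless.

\begin{theorem}\label{main2}
Let $X$ be a complex variety whose singularities are isolated, rational and of log canonical type. There is a projective resolution $\pi\colon\tX\to X$, which is an isomorphism over the smooth locus, with the following property. For the heart $\cA$ of any bounded t-structure on $\Db(X)$, for example $\cA=\Coh(X)$, there is a bounded t-structure on $\Db(\tX)$ with heart $\cB$ such that $\pi_\ast$ is t-exact and induces an equivalence
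\[\cB/(\cB\cap\ker\pi_\ast)\simeq\cA.\]
One can choose $\pi$ to dominate any given projective resolution which is an isomorphism over the smooth locus.
\end{theorem}

The proof starts from two criteria for the kernel of a contraction to have a t-structure. The first applies when an ample divisor has very positive normal bundle. The second applies when the exceptional fibre is Cohen--Macaulay, its structure sheaf has no higher cohomology, and its ideal is very positive. A given resolution $Y\to X$ usually satisfies neither.

We create the missing positivity by blowing up. Suppose that $X$ is the cone over a Fano manifold $S$ and $Y$ is the blow-up of the vertex. Take a general very ample divisor $D\subset Y$. For each fraction $s>0$ in a Farey sequence, extract the divisor over $S\cap D$ along which the vanishing orders of $D$ and $S$ have ratio $s$. Then contract $S$ and the new divisors one at a time, in order of increasing $s$. If $s$ has a large denominator, the contraction satisfies the first criterion. If $s$ has a small denominator, the next fraction has a very large one, and the contraction satisfies the second criterion. For a general singularity, the multiples of $S$ are replaced by a sequence of exceptional divisors obtained from the minimal model program.

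The resolution $\tX$ is far from minimal, and we make no claim about crepant resolutions or non-isolated singularities. Unlike \cite{Cho24}, we also do not show that $\sigma_{\tX}$ is a limit of Bridgeland stability conditions, and we do not study its moduli stacks.

\subsection{Related works}
Stability conditions attached to contractions of surfaces appear in \cite{Tod13,TX22,Cho24,Vil25}. The work closest to ours is \cite{Cho26}. There Chou gives a criterion for lifting stability conditions along a Verdier quotient once a heart on the kernel is given. He verifies it for contractions of relative dimension one, for ordinary double points, and for blow-ups of smooth varieties along smooth centres. The formal deduction of Theorem \ref{main1} from Theorem \ref{main2} is a variant of his argument. Our contribution is the t-structure on the kernel.

Beyond fibres of dimension one \cite{Bri02,VdB04}, perverse coherent sheaves have been studied for two-dimensional fibres \cite{TU10,Tod13,Fio16}. They also arise from tilting bundles, for instance on symplectic resolutions \cite{Kal08}.

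Theorem \ref{main2} refines the Bondal--Orlov localization conjecture, which predicts that $\Db(X)$ is a Verdier quotient of $\Db(\tX)$; see Remark \ref{BO}. Building on Efimov's method \cite{Efi20}, Lank \cite{Lan26} recently proved this conjecture for singularities of klt type. He uses a chain of ideals without higher cohomology, found by rounding divisors on an output of the minimal model program. The ladders of Section 4 are chains of a similar kind. They must in addition become ample, and their steps must satisfy a Lefschetz condition.

\subsection{Plan of the paper}
Section 2 collects what we need about t-structures. Section 3 proves the two criteria. In Section 4 we construct the sequence of exceptional divisors, and in Section 5 we use it to factor a modification of $X$ into contractions. Section 6 applies the criteria to the factors. The theorems above are deduced in Section 7.

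\subsection*{List of notations}
\begin{itemize}
\item $\Dqc(Y)\supset\D(Y)\supset\Db(Y)$: complexes with quasi-coherent, coherent, and bounded coherent cohomology.
\item $\Dst^{\leq c}$, $\Dst^{\geq c}$: the standard t-structure.
\item $\cN_g$: the kernel of $g_\ast$ in $\D(Y)$, for a contraction $g\colon Y\to X$.
\item $\cU\subset\Dqc(\PP^N)$ and $\cH$: the aisle and the heart of a Li t-structure.
\item $J_j$ and $G_j=J_{j+1}-J_j$: a ladder and its steps.
\item $g_i\colon X_i\to X_{i+1}$: the contractions attached to a Farey sequence.
\end{itemize}

\section{Preliminaries}

We work over $\CC$. On schemes projective over an affine variety we use the relative forms of Serre and Kodaira vanishing.

\begin{definition}[\cite{Bri07}; see {\cite[Section 2]{Cho24}}]
Let $\cD$ be a triangulated category with a homomorphism $v$ from $\mathrm K(\cD)$ to a lattice $\Lambda$ of finite rank. A \emph{weak stability condition} consists of the heart $\cA$ of a bounded t-structure and a homomorphism $Z\colon\Lambda\to\CC$ subject to three conditions.
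\begin{enumerate}
\item[(a)] For $M\in\cA$ we have $\Im Z(M)\geq0$, and $\Re Z(M)\leq0$ if $\Im Z(M)=0$. The slope of $M$ is $-\Re Z(M)/\Im Z(M)$, or $+\infty$ if $\Im Z(M)=0$. A nonzero object is \emph{semistable} if no nonzero subobject has larger slope.
\item[(b)] Every object has a finite filtration with semistable factors of decreasing slopes.
\item[(c)] Some quadratic form on $\Lambda_{\mathbb R}$ is negative definite on $\ker Z$ and nonnegative on the classes of semistable objects.
\end{enumerate}
It is a \emph{Bridgeland stability condition} if moreover $Z(M)\neq0$ for all nonzero $M\in\cA$.
\end{definition}

Pullback from a singular variety does not preserve boundedness, so we need t-structures on unbounded complexes.

\begin{definition}
A t-structure on a triangulated subcategory $\cT\subset\D(Y)$ is \emph{tame} if $\cT^{\leq0}\subset\Dst^{\leq c}$ and $\cT^{\geq0}\subset\Dst^{\geq-c}$ for some $c$.

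A \emph{contraction} is a projective birational morphism of varieties $g\colon Y\to X$ with $\mathbf{R}g_\ast\cO_Y=\cO_X$. It is \emph{tame} if $\cN_g:=\{M\in\D(Y)\mid g_\ast M=0\}$ has a tame t-structure.
\end{definition}

For a tame t-structure, orthogonality gives $\cT\cap\Dst^{<-c}\subset\cT^{<0}$ and $\cT\cap\Dst^{>c}\subset\cT^{>0}$. Hence it restricts to a bounded t-structure on $\cT\cap\Db(Y)$ with the same heart. Note also that a projective birational morphism between varieties with rational singularities is a contraction.

The next lemma is the gluing construction of \cite{BBD82}, as used in \cite{Bri02}.

\begin{lemma}\label{glue}
Let $g\colon Y\to X$ be a tame contraction, and let $\cT\subset\D(X)$ have a tame t-structure. Then $\widetilde{\cT}:=\{M\in\D(Y)\mid g_\ast M\in\cT\}$ has a tame t-structure for which $g_\ast$ is t-exact.
\end{lemma}
\begin{proof}
On $\Dqc$, the left adjoint $g^\ast$ of $g_\ast$ is fully faithful, hence so is the right adjoint $g^!$. We get triangles
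\begin{equation}\label{LR}
g^\ast g_\ast M\longrightarrow M\longrightarrow\mathsf LM,\qquad \mathsf RM\longrightarrow M\longrightarrow g^!g_\ast M,
\end{equation}
where $\mathsf L$ and $\mathsf R$ are left and right adjoint to the inclusion of $\ker g_\ast$. The functor $g^\ast$ preserves $\Dst^{\leq0}$, and $g^!$ sends $\Dst^{\geq0}$ to $\Dst^{\geq-\dim Y}$. On these subcategories both preserve coherence. Put
\begin{align*}
\widetilde{\cT}^{\leq0}&=\{M\mid g_\ast M\in\cT^{\leq0},\ \mathsf LM\in\cN_g^{\leq0}\},\\
\widetilde{\cT}^{\geq0}&=\{M\mid g_\ast M\in\cT^{\geq0},\ \mathsf RM\in\cN_g^{\geq0}\}.
\end{align*}
Orthogonality and tameness follow from \eqref{LR} and adjunction.

Given $M\in\widetilde{\cT}$, let $M_1=\cone(g^\ast\tau^{\leq0}g_\ast M\to M)$. Then $g_\ast M_1=\tau^{>0}g_\ast M$ is bounded below, so $\mathsf RM_1\in\cN_g$. The cone $M_2$ of $\tau^{\leq0}\mathsf RM_1\to M_1$ lies in $\widetilde{\cT}^{>0}$. The fibre of $M\to M_2$ is an extension of $\tau^{\leq0}\mathsf RM_1$ by $g^\ast\tau^{\leq0}g_\ast M$, so it lies in $\widetilde{\cT}^{\leq0}$.
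\end{proof}

\begin{corollary}\label{formal}
\begin{enumerate}
\item A composition of tame contractions is tame.
\item A contraction with fibres of dimension at most one is tame.
\item Let $g$ be a contraction which is an isomorphism away from finitely many points of the target. If $g$ is tame over a neighbourhood of each of these points that contains none of the others, then $g$ is tame.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Lemma \ref{glue} with $\cT$ the kernel of the second contraction. In (ii), $\cN_g$ is closed under standard truncation \cite[Lemma 3.1]{Bri02}. In (iii), objects of $\cN_g$ are supported on the exceptional fibres, so $\cN_g$ is the product of the local kernels.
\end{proof}

We use Li's construction through the following consequence.

\begin{theorem}[\cite{Li26}]\label{Li}
For all $N,d\geq1$ there is a bounded t-structure on $\Db(\PP^N)$ with Noetherian heart $\cH$ such that:
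\begin{enumerate}
\item tensoring with $\cO(1)$ and with $\cO(-d)[1]$ is right t-exact;
\item $\cO(t)\in\cH$ and $\cO(-t)[N]\in\cH$ for all $t\gg0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C$ be an elliptic curve, $H$ the product principal polarization on $C^N$, and $\kappa\colon C^N\to\PP^N$ the quotient by $(\ZZ/2)^N\rtimes S_N$. Then $\kappa^\ast\cO(1)\equiv2H$. For rational $a>0$ and $b$ there is a stability condition on $C^N$ with central charge $-\int e^{-(b+ia)H}\mathrm{ch}$ for which points are stable of phase $1$ \cite[Theorems 5.1, 5.2]{Li26}. The objects whose pullback is semistable form the slicing $\cP$ of a stability condition on $\PP^N$ \cite[Theorem 6.3]{Li26}. By \cite[Lemmas 2.3, 3.2, 3.3 and the proof of Proposition 5.4]{Li26}, we can choose $a>N$ and $b$ so that for all $\phi$
\[\cP(\phi)\otimes\cO(1)\subset\cP(\geq\phi),\qquad\cP(\phi)\otimes\cO(-d)\subset\cP(>\phi-1).\]
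So $\cH=\cP(\frac12,\frac32]$ satisfies (i). It is Noetherian because the central charge has discrete image \cite[Proposition 5.0.1]{AP06}.

A line bundle on $C^N$ is the image of a skyscraper sheaf under an autoequivalence, so it is stable by \cite[Theorem 1.1]{FLZ22}. Thus $\cO(t)$ is semistable, of some phase $\phi(t)$. Modulo $2$ this phase equals
\[\varphi(t)=1+\tfrac N\pi\arg(2t-b-ia),\qquad\arg\in(-\pi,0).\]
The increments of both $\phi$ and $\varphi$ lie in $[0,1)$, so $\phi-\varphi$ is constant. Morphisms to and from skyscraper sheaves give $1-N\leq\phi(t)\leq1$. As $\varphi$ tends to $1$ and $1-N$ at $\pm\infty$, we get $\phi=\varphi$, and (ii) follows.
\end{proof}

We call such a t-structure a \emph{Li t-structure of level $d$}. Its twist by a line bundle is another one. Let $\cU\subset\Dqc(\PP^N)$ be the closure of its aisle under extensions and homotopy colimits. By \cite[Proposition 1.4.4.11]{Lur17}, $\cU$ is the aisle of a t-structure on $\Dqc(\PP^N)$ extending the given one.

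Recall from Beilinson's resolution of the diagonal that any $M\in\Dqc(\PP^N)$ is an iterated extension of the objects
\begin{equation}\label{Bei}
\RG(M(-l))\otimes\Omega^l(l)[l],\qquad0\leq l\leq N.
\end{equation}
The cone of the evaluation map $\RG(M)\otimes\cO\to M$ is an iterated extension of those with $l\geq1$.

\begin{lemma}\label{Ubounds}
We have $\RG(\cU(t))\subset\Dst^{\leq0}$ for $t\gg0$, and $\Dst^{\leq-N}\subset\cU\subset\Dst^{\leq0}$. The t-structure restricts to a tame t-structure on $\D(\PP^N)$ with heart $\cH$.
\end{lemma}
\begin{proof}
The first claim can be checked on bounded objects, where it follows from Serre duality and $\cO(-t)[N]\in\cH$. It implies $\cU\subset\Dst^{\leq0}$. If $M$ lies in degrees $\geq0$, then $\RG(M(-t))\in\Dst^{\geq0}$ for $t\gg0$, so $M\in\Dst^{\geq-N}$ by \eqref{Bei}. Hence $\Dst^{\leq-N}\subset\cU$.

These inclusions show that $\tau^{\leq0}M=\tau^{\leq0}\tau_{\rm st}^{\leq0}M$ and $\tau^{>0}\tau_{\rm st}^{\leq0}M=\tau^{>0}\tau_{\rm st}^{[-N,0]}M$. For $M\in\D(\PP^N)$ the last object is bounded and coherent, so $\tau^{\leq0}M\in\D(\PP^N)$.
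\end{proof}

\begin{definition}
A quasi-coherent sheaf $\cG$ on $\PP^N$ is \emph{nonnegative} for a Li t-structure if $\cG\otimes\cU\subset\cU$.
\end{definition}

Nonnegative sheaves are closed under extensions and direct sums. The notion does not change when the t-structure is twisted by a line bundle.

\begin{lemma}\label{nonneg}
\begin{enumerate}
\item The sheaves $\Omega^l(l+N)$ are nonnegative for every Li t-structure. So is any $\cG$ with $H^{>0}(\cG(-l))=0$ for $0\leq l\leq2N$.
\item Let $\cG$ be the direct image of a globally generated coherent sheaf on $\PP^N\times\mathbb A^r$. If $d\gg0$, then $\cG$ is nonnegative for every Li t-structure of level $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Koszul complex gives a left resolution of $\Omega^l(l+N)$ by sums of $\cO(t)$ with $t\geq0$. The rest of (i) follows from \eqref{Bei} applied to $\cG(-N)$.

In (ii), $\cG$ has a left resolution whose $l$-th term is a sum of copies of $\cO(-m_l)$, with $m_0=0$. Take $d\geq m_1,\dots,m_{N-1}$. Then tensoring with $\cO(-m_l)[l]$ preserves $\cU$ for $l<N$. Tensoring with the $N$-th syzygy, shifted by $N$, sends $\cU$ into $\Dst^{\leq-N}\subset\cU$.
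\end{proof}

Finally we recall Polishchuk's method of inducing t-structures \cite[Section 2]{Pol07}.

\begin{lemma}\label{induce}
Let $\cC$ be a presentable stable $\infty$-category. Let $\Theta\colon\cC\to\Dqc(\PP^N)$ be a conservative functor which preserves colimits and has a left adjoint $\Phi$. If $\Theta\Phi(\cU)\subset\cU$, then the preimage of the Li t-structure under $\Theta$ is a t-structure on $\cC$.
\end{lemma}
\begin{proof}
Give $\cC$ the t-structure generated by the image under $\Phi$ of the bounded objects of $\cU$. Then $\Theta$ is right t-exact by assumption and left t-exact by adjunction. Being conservative, it detects both halves of the t-structure.
\end{proof}

\section{Construction of hearts}

In this section $g\colon Y\to X=\Spec R$ denotes a contraction which is an isomorphism away from one closed point of $X$. We give two criteria for $g$ to be tame. It will be essential that the constants in them do not depend on $g$.

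In the first criterion, the t-structure on $\cN_g$ is the one for which restriction to an ample divisor is exact.

\begin{proposition}\label{first}
For every Li t-structure on $\PP^N$ there is an integer $w$ with the following property. Let $i\colon Z\hookrightarrow Y$ be an ample effective Cartier divisor and $\psi\colon Z\to\PP^N$ an affine morphism. If $\psi_\ast\cO_Z$ and $\psi_\ast\cO_Z(Z)\otimes\cO(-w)$ are nonnegative, then $g$ is tame.
\end{proposition}
\begin{proof}
Twist the t-structure so that $\cO(-N)\in\cU$. Then $\Omega^l(l)\in\cU$ for $0\leq l\leq N$ by Lemma \ref{nonneg}. Choose $w$ such that $\RG(\cU(t))\subset\Dst^{\leq0}$ for $t\geq w-N$.

Let $\cC\subset\Dqc(Y)$ be the kernel of $\RG$, and put $\Theta=\psi_\ast i^\ast\colon\cC\to\Dqc(\PP^N)$. For $M\in\cC$ and $p\geq0$, the complex $\RG(M(-pZ))$ is an iterated extension of the complexes $\RG(Z,i^\ast M(-p'Z))[-1]$ with $0\leq p'<p$. Embed $Y$ in a projective space over $R$ by a multiple of $Z$, and apply the relative form of \eqref{Bei}. This shows three things:
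\begin{itemize}
\item $\Theta$ is conservative;
\item an upper or lower bound for the cohomological degrees of $\Theta M$ gives one for $M$, up to a constant;
\item $M$ has coherent cohomology if $\Theta M$ does.
\end{itemize}
Conversely, objects of $\cN_g$ have proper support, so $\Theta(\cN_g)\subset\D(\PP^N)$. By Lemma \ref{Ubounds}, it is therefore enough to check the hypothesis of Lemma \ref{induce}.

For $A\in\cU$ put $B=\psi^\ast A\otimes\cO_Z(Z)$. The left adjoint of $\Theta$ sends $A$ to $\Phi A=\mathsf L(i_\ast B)[-1]$. Thus
\[\Theta\Phi A[1]=\psi_\ast\cone\bigl(\cO_Z\otimes_R\RG(B)\longrightarrow i^\ast i_\ast B\bigr).\]
By the triangle $\psi^\ast A[1]\to i^\ast i_\ast B\to B$, this object is an extension of the cone of the evaluation map
\[\beta\colon\psi_\ast\cO_Z\otimes_R\RG(B)\longrightarrow\psi_\ast B\]
by $\psi_\ast\cO_Z\otimes A[1]$. The latter lies in $\cU[1]$, so we have to show that $\cone(\beta)\in\cU[1]$.

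By assumption $\psi_\ast B\in\cU(w)$. Hence $\RG(\psi_\ast B\otimes\cO(-l))\in\Dst^{\leq0}$ for $0\leq l\leq N$. Consider the natural map
\[\alpha\colon\cO_{\PP^N}\otimes_\CC\RG(B)\longrightarrow\psi_\ast\cO_Z\otimes_R\RG(B).\]
Its source and target lie in $\cU$, because $\cO$ and $\psi_\ast\cO_Z$ do and $\RG(B)\in\Dst^{\leq0}$. The composition $\beta\alpha$ is the evaluation map on $\PP^N$, so $\cone(\beta\alpha)\in\cU[1]$ by \eqref{Bei}. The triangle $\cone(\beta\alpha)\to\cone(\beta)\to\cone(\alpha)[1]$ finishes the proof.
\end{proof}

The second criterion needs the structure sheaf of the fibre to lie in a heart.

\begin{lemma}\label{CMheart}
Let $F\subset\PP^N$ be Cohen--Macaulay of pure dimension $n$. For any Li t-structure we have $\cO_F(-t)[n]\in\cH$ for $t\gg0$.
\end{lemma}
\begin{proof}
For $t\gg0$, Lemma \ref{nonneg}(i) shows that $\cO_F(t)\in\cU$ and that $\omega_F(t)$ is nonnegative. The Koszul complex of $n+1$ forms of large degree with no common zero on $F$ resolves $\cO_F(-t)$ by objects of $\cU$ in degrees $0,\dots,n$. So $\cO_F(-t)[n]\in\cU$.

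For a bounded coherent $A\in\cU[1]$, the space $\Hom(A,\cO_F(-t)[n])$ is dual to $H^0(\RG(A\otimes\omega_F(t)))$. By Lemma \ref{Ubounds} this vanishes for $t\gg0$, uniformly in $A$.
\end{proof}

\begin{proposition}\label{second}
Let $F\subset\PP^N$ be Cohen--Macaulay of pure dimension $n\geq1$, with $\RG(\cO_F)=\CC$. There is an integer $w$ with the following property. Suppose that $F$ is a closed subscheme of $Y$ with ideal $\cI$, that $g$ is an isomorphism away from $F$, and that $F\subset\PP^N$ extends to an affine morphism $\psi\colon Y\to\PP^N$. If
\[H^{>0}(Y,\cI\otimes\psi^\ast\cO(-l))=0\qquad\text{for }0\leq l\leq w,\]
then $g$ is tame.
\end{proposition}
\begin{proof}
Choose a Li t-structure for which $\cO_F$ is nonnegative. Twist it so that $\RG(\cU)\subset\Dst^{\leq0}$ and $\cO_F[n]\in\cH$. Choose $t\geq0$ with $\cO(t)\in\cU$ and put $w=t+2N$. By Lemma \ref{nonneg}(i), $\psi_\ast\cI\otimes\cO(-t)$ is nonnegative. Hence $\psi_\ast\cI\in\cU$, and $\psi_\ast\cO_Y$ is nonnegative.

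Lemma \ref{induce} now gives a t-structure on $\Dqc(Y)$ for which $\psi_\ast$ is t-exact. It restricts to $\cD=\psi_\ast^{-1}\D(\PP^N)$. Objects of $\cD$ have coherent cohomology, and $\cD$ contains $\cN_g$. The heart of $\cD$ is Noetherian and contains $S=\cO_F[n]$. The functor $\RG$ is right t-exact. Since $\cI$ lies in degrees $\leq0$, we have
\begin{equation}\label{represent}
\Hom(\cO_F[j],P)=H^{-j}(\RG(P))\qquad\text{for }P\in\cD^{\geq0}\text{ and }j\geq1.
\end{equation}

Put $\cN_g^{\geq0}=\cN_g\cap\cD^{\geq0}$, and let $\cN_g^{<0}$ be its left orthogonal in $\cN_g$. We construct the truncation triangle of $M\in\cN_g$ in two steps.

First, let $T\subset H^0_\cD(M)$ be the largest subobject which is an iterated extension of quotients of $S$. It exists because the heart is Noetherian. We get a triangle $M'\to M\to M_1$ in which $M'$ is an extension of $T$ by $\tau^{<0}_\cD M$, while $M_1\in\cD^{\geq0}$ and $\Hom(S,M_1)=0$. The right exact functor $H^0\RG$ kills $S$, hence it kills $T$. Therefore
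\[\RG(M_1)=\RG(M')[1]\in\Dst^{\leq-2}.\]
Together with \eqref{represent}, this shows that the finite-dimensional space $V_j=H^{-j}(\RG(M_1))$ vanishes unless $2\leq j\leq n-1$.

Second, \eqref{represent} gives a morphism
\[K:=\bigoplus_{j=2}^{n-1}V_j\otimes\cO_F[j]\longrightarrow M_1.\]
As $\RG(\cO_F)=\CC$, it induces an isomorphism on $\RG$. Moreover $K[1]\in\cD^{\geq0}$. So its cone $M_2$ lies in $\cN_g^{\geq0}$.

The fibre $M_0\in\cN_g$ of $M\to M_2$ is an extension of $K$ by $M'$. For $P\in\cN_g^{\geq0}$, \eqref{represent} gives $\Hom(K,P)=0$ and $\Hom(S,P)=0$. The latter implies $\Hom(M',P)=0$. Thus $M_0\in\cN_g^{<0}$, and we have a t-structure. It is tame because $M_0\in\Dst^{\leq0}$ and $M_2\in\Dst^{\geq-N}$.
\end{proof}

The first step above is a tilt at the torsion class generated by one object with scalar endomorphisms. This device is familiar from representation theory; see for example \cite{BCZ19}.

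\section{Ladders of exceptional divisors}

In Sections 4--6, $X$ is an affine variety of dimension $n+1\geq3$ with a single singular point $o$, which is rational. A \emph{model} is a projective resolution $f\colon Y\to X$ which is an isomorphism over $X\setminus\{o\}$, and such that $E=f^{-1}(o)_{\rm red}$ is a simple normal crossing divisor. We call a divisor $J$ supported on $E$ \emph{acyclic} if $H^{>0}(Y,\cO(-J))=0$.

\begin{definition}
A \emph{ladder} on $Y$ is a sequence $0=J_0<J_1<J_2<\cdots$ of acyclic divisors such that:
\begin{enumerate}
\item each \emph{step} $G_j=J_{j+1}-J_j$ is reduced;
\item there are $m\geq1$ and a divisor $A$, with $-A$ ample, such that $J_{j+m}=J_j+A$ for $j\gg0$.
\end{enumerate}
A reduced divisor $G\leq E$ is \emph{Lefschetz} if $H^0(\cO_G)=\CC$ and $H^i(\cO_G)=0$ for $0<i<n-1$. A ladder is \emph{Lefschetz} if all its steps are.
\end{definition}

\begin{example}\label{cone}
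Let $S$ be a smooth projective variety with an ample line bundle $L$ such that $H^{>0}(S,L^j)=0$ for all $j\geq0$. For instance, $S$ may be any Fano manifold. On the blow-up of the vertex of the cone over $(S,L)$, the divisors $J_j=jS$ form a Lefschetz ladder.
\end{example}

This section proves the following.

\begin{theorem}\label{ladder}
Suppose that $o$ is of log canonical type. After shrinking $X$, every model is dominated by a model with a Lefschetz ladder.
\end{theorem}

We begin with two lemmas.

\begin{lemma}\label{round}
Let $\mu\colon Y\to V$ be a projective birational morphism, with $Y$ smooth and $V$ $\QQ$-factorial. Let $E_V$ be a reduced divisor such that $(V,E_V)$ is dlt, and let $P$ be a $\QQ$-divisor supported on $E_V$. If $\mu^\ast P$ has simple normal crossing support, then $\mathbf R\mu_\ast\cO_Y(\lfloor\mu^\ast P\rfloor)=\cO_V(\lfloor P\rfloor)$.
\end{lemma}
\begin{proof}
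Locally on $V$, write $mP=\operatorname{div}(\phi)$. Adjoining $\phi^{1/m}$ and normalizing gives the cover $\Spec_V\bigoplus_{a=0}^{m-1}\cO(\lfloor aP\rfloor)$, and likewise a cover of $Y$. Both covers are log terminal, so they have rational singularities \cite[5.20, 5.22]{KM98}. Hence the derived pushforward of the structure sheaf along the morphism between them is the structure sheaf. Take the eigensheaf with $a=1$.
\end{proof}

\begin{lemma}\label{turn}
Let $\nu\colon Y^+\to Y$ be a morphism of models which blows up a smooth centre of pure codimension $c$, with exceptional divisor $\Xi$. Let $-A$ be ample on $Y$. Let $\mathcal S$ be a set of divisors of the form $\nu^\ast S'+p\Xi$ with $p>-c$, such that $-S-K_{Y^+}$ is ample for all but finitely many $S\in\mathcal S$. Then for $a\gg0$, the divisor $a\nu^\ast A+S$ is acyclic for every $S\in\mathcal S$.
\end{lemma}
\begin{proof}
If $-S-K_{Y^+}$ is ample, use Kodaira vanishing. For the finitely many other $S$, the complex $\mathbf R\nu_\ast\cO(-S)$ is a sheaf, and Serre vanishing on $Y$ applies.
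\end{proof}

\begin{proposition}\label{ladder1}
Suppose that $o$ is of log canonical type. After shrinking $X$, every model is dominated by a model with a ladder such that $J_1=E$ and $J_{j+m}=J_j+A$ for all $j\geq0$.
\end{proposition}
\begin{proof}
\emph{Step 1: a minimal model program.}
We may assume that $(X,\Delta)$ is log canonical, with $e\Delta$ integral and $e(K_X+\Delta)\sim0$ for some $e\geq2$. Take a finite-dimensional linear system which contains $e\Delta$ and generates $\cO(-eK_X)$. By Hironaka's theorem there is a model $f\colon Y\to X$ which dominates the given one, on which the mobile part of this system is free, and which has a divisor $A$ supported on $E$ with $-A$ ample. All coefficients of $A$ are positive.

Replace $e\Delta$ by a general member of the system. This does not decrease the discrepancies of the components of $E$. By Bertini's theorem, the strict transform $\Delta_Y$ then makes $(Y,\Delta_Y+E)$ dlt with $\lfloor\Delta_Y\rfloor=0$, and
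\[K_Y+\Delta_Y+E=f^\ast(K_X+\Delta)+B\]
with $B\geq0$ exceptional.

Run the $(K_Y+\Delta_Y+E)$-minimal model program over $X$ with scaling of $-A$. By \cite[Theorem 1.8]{Bir12}, it terminates and contracts $B$. We get $\QQ$-factorial dlt models $Y=V_0\dashrightarrow\dots\dashrightarrow V_\ell$ and thresholds $\infty=t_0\geq t_1\geq\dots\geq t_{\ell+1}=0$, rational apart from $t_0$. For $t\in[t_{i+1},t_i]$, the map $Y\dashrightarrow V_i$ is $(B-tA)$-nonpositive, and the pushforward $P_t$ of $B-tA$ to $V_i$ is nef.

Let $Y'=Y^c\to\dots\to Y^0=Y$ be a sequence of blow-ups over $o$, with smooth connected centres having normal crossings with the exceptional divisor, such that there are morphisms $\mu_i\colon Y'\to V_i$. Put
\[\Lambda_t=-\mu_i^\ast P_t\qquad\text{for }t\in[t_{i+1},t_i].\]
This path is continuous, since each step of the program is $(B-tA)$-trivial at its threshold. It is piecewise linear and nondecreasing, and $\Lambda_0=0$. As $-\Lambda_t$ is nef, $\Lambda_t$ is either zero or supported on the whole exceptional divisor $E'$ of $Y'$ \cite[3.39]{KM98}. So the first nonzero value of $\lceil\Lambda_t\rceil$ is $E'$.

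\emph{Step 2: each $\lceil\Lambda_t\rceil$ is acyclic.}
For $t=0$ this holds because $o$ is rational. Otherwise we may take $t>0$ rational, say $t\in[t_{i+1},t_i]$. For a small rational $\epsilon>0$, choose a general effective $H\sim_\QQ-(t-\epsilon)A$ with small coefficients, and put $\Gamma=\Delta_Y+E-\epsilon A+H$. Then $(Y,\Gamma)$ is klt and $K_Y+\Gamma\sim_\QQ B-tA$. Hence the pushforward $(V_i,\Gamma_i)$ is klt.

For small $\epsilon$, the divisor $\Gamma_i$ is at least the fractional part $\{P_t\}$. So $(V_i,\Gamma_i-\{P_t\})$ is klt, and
\[\lfloor P_t\rfloor\sim_\QQ K_{V_i}+\Gamma_i-\{P_t\}.\]
Kawamata--Viehweg vanishing for the birational morphism $V_i\to X$ \cite[Theorem 1-2-5]{KMM87} gives $H^{>0}(V_i,\cO(\lfloor P_t\rfloor))=0$. Now apply Lemma \ref{round}.

\emph{Step 3: turning the path in an ample direction.}
We claim that for each $\alpha\leq c$ the path can be changed for large $t$ so that it ends with the pullback of a ray $\Lambda+tA_\alpha$, $t\geq0$, on $Y^\alpha$, where $A_\alpha$ is integral and $-A_\alpha$ is ample. The new path is to remain continuous, nondecreasing and rationally piecewise linear, with acyclic round-ups.

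For $\alpha=0$ this holds already. Assume it for $\alpha-1$. Let $\nu\colon Y^\alpha\to Y^{\alpha-1}$ have exceptional divisor $\Xi$, and choose $A_\alpha=a\nu^\ast A_{\alpha-1}+\Xi$ with $-A_\alpha$ ample. The number of exceptional components containing the centre is at most its codimension. Therefore the set of divisors $\lceil\nu^\ast\Lambda+tA_\alpha\rceil$, $t\geq0$, satisfies the hypotheses of Lemma \ref{turn}. So we may follow the old ray for a large integral time and then continue in the direction $A_\alpha$. By Lemma \ref{round}, the round-ups on $Y'$ are acyclic too. This proves the claim.

For $\alpha=c$, the successive values $J_j$ of $\lceil\Lambda_t\rceil$ form a ladder on $Y'$ with $J_1=E'$. Each $-J_j$ is the sum of a nef divisor and a divisor from a fixed finite set. So for $m\gg0$, the divisors $-J_m$ and $-J_m-J_j-K_{Y'}$ are ample for all $j$. Repeating the first $m$ steps periodically gives the required ladder, by Kodaira vanishing.
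\end{proof}

The steps of this ladder need not be Lefschetz; a step may be ruled over a curve of positive genus. We correct each step by attaching to it divisors lying over a hyperplane section of the rest of $E$. These divisors are withheld from the first step $E$.

\begin{proof}[Proof of Theorem \ref{ladder}]
Take $Y$, $J_j$, $m$ and $A$ as in Proposition \ref{ladder1}. Since $0$ and $E$ are acyclic and $E$ is connected, $\RG(\cO_E)=\CC$. For $1\leq j<m$ put $C_j=E-G_j$. Choose very ample divisors $D_j$ such that $E+\sum D_j$ has simple normal crossings and
\begin{equation}\label{aux}
H^i(C_j,\cO(-D_j-G_j))=0\qquad\text{for }i<n.
\end{equation}

We blow up in rounds $j=1,\dots,m-1$. In round $j$, for each component of $C_j$ in turn, blow up the intersection of its strict transform with that of $D_j$. This gives a tower of models $\nu\colon Y'=Y^c\to\dots\to Y^0=Y$. Let $\Xi_\alpha$ be the total transform of the exceptional divisor of $Y^\alpha\to Y^{\alpha-1}$, and let $\Xi(j)$ be the sum of the $\Xi_\alpha$ from round $j$. We omit $\nu^\ast$ from the notation.

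Each centre has codimension two and lies on exactly one component of the total transform of $E$. Hence that total transform is reduced, and $E_0:=E-\sum_\alpha\Xi_\alpha$ is the strict transform of $E$. By the projection formula,
\begin{equation}\label{push}
\mathbf R\nu_\ast\cO\Bigl(\sum_{\alpha\in I}\Xi_\alpha\Bigr)=\cO_Y\qquad\text{for every set of indices }I.
\end{equation}
It follows that $E_0$ and the divisors $E_0+\Xi_\alpha$ are Lefschetz.

We claim that $G_j':=G_j+\Xi(j)$ is Lefschetz too. It is reduced, since it is bounded by the total transform of $E$. Round $j$ separates $D_j$ from $C_j$. So $D_j-\Xi(j)$ and $C_j-\Xi'-\Xi(j)$ are disjoint effective divisors, where $\Xi'$ is a sum of distinct $\Xi_\alpha$ from earlier rounds. Their Koszul complex, twisted by $-G_j'$, is
\[0\to\cO(\Xi'+\Xi(j)-D_j-E)\to\cO(-D_j-G_j)\oplus\cO(\Xi'-E)\to\cO(-G'_j)\to0.\]
By \eqref{push}, $\mathbf R\nu_\ast\cO(-G'_j)$ is the ideal $\cO(-D_j-G_j)+\cO(-E)$. Thus $\mathbf R\nu_\ast\cO_{G_j'}$ is the quotient of $\cO_E$ by $\cO_{C_j}(-D_j-G_j)$. The claim follows from \eqref{aux}.

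Consider the following sequences of Lefschetz divisors:
\[\Pi_0=(E_0,G'_1,\dots,G'_{m-1}),\qquad\Pi_\alpha=(E_0+\Xi_\alpha,G'_1,\dots,G'_{m-1}).\]
Their sums are $|\Pi_0|=A$ and $|\Pi_\alpha|=A+\Xi_\alpha$. Any partial sum of a concatenation of copies of $\Pi_0,\dots,\Pi_\alpha$ has the form $S-\sum_{\beta\in I}\Xi_\beta$, where $S$ is pulled back from $Y^\alpha$ and $I\subset\{\alpha+1,\dots,c\}$. As in \eqref{push}, it is acyclic if and only if $S$ is. For $\alpha\geq1$, moreover, $S$ is a pullback from $Y^{\alpha-1}$ plus $p\Xi_\alpha$ with $p\geq-1$.

By induction on $\alpha$, we find finite concatenations $u_\alpha,v_\alpha$ of copies of $\Pi_0,\dots,\Pi_\alpha$ such that $-|v_\alpha|$ is ample on $Y^\alpha$ and all partial sums of $u_\alpha v_\alpha v_\alpha\cdots$ are acyclic. For $\alpha=0$, let $u_0$ be empty and $v_0=\Pi_0$; the divisors $S$ are then the $J_j$. For $\alpha\geq1$, put $v_\alpha=v_{\alpha-1}^a\Pi_\alpha$ with $a$ so large that $-|v_\alpha|$ is ample, and put $u_\alpha=u_{\alpha-1}v_{\alpha-1}^{a'}$. The partial sums within $u_\alpha$ are acyclic by induction. The later ones are acyclic for $a'\gg0$ by Lemma \ref{turn}.

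The partial sums of $u_cv_cv_c\cdots$ form a Lefschetz ladder on $Y'$.
\end{proof}

\section{Contractions attached to a Farey sequence}

Fix a model $Y$ with a Lefschetz ladder. Replacing $m$ by a multiple, we may assume that $-A$ defines an embedding $Y\subset\PP^N\times X$. For real $s\in[j,j+1]$ put $J_s=J_j+(s-j)G_j$.

Each $J_j$ is a nonnegative multiple of $A$ plus a divisor from a finite set. So for $e\gg0$, a general $D\in|-eA|$ has the following properties.
\begin{enumerate}
\item[(D1)] $D+E$ has simple normal crossings, $D$ is smooth, and every $D-J_j$ is ample and globally generated.
\item[(D2)] $D-2J_j-K_Y-\Gamma$ is ample for all $j$ and all divisors $0\leq\Gamma\leq2E$.
\item[(D3)] $H^i(G_j,\cO(-D))=0$ for all $j$ and all $i<n$.
\end{enumerate}
Put $\Sigma_j=D\cap G_j$. It is projective of dimension $n-1\geq1$, with simple normal crossings.

\begin{lemma}\label{vanish}
Let $s\in[j,j+1]$ be rational and let $p\geq1$ be an integer.
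\begin{enumerate}
\item If $p'\in\{p-1,p\}$ is positive and $0\leq G\leq E$, then $\cO(p'D-\lceil pJ_s\rceil-G)$ has no higher cohomology.
\item Suppose that $ps\in\ZZ$ and $(p,s)\neq(1,j+1)$, and put $W=p(D-J_s)$. Then $H^{>0}(\Sigma_j,W)=0$, and $H^0(Y,W)\to H^0(\Sigma_j,W)$ is surjective.
\item $\Sigma_j$ is connected, and $H^i(\cO_{\Sigma_j})=0$ for $0<i<n-1$. If $W$ is ample, then $H^i(\Sigma_j,-W)=0$ for $i<n-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By convexity, $D-J_s$ is ample, and so are $D-J_s-K_Y-\Gamma$ and $D-2J_s-K_Y-\Gamma$ for real $0\leq\Gamma\leq2E$. Hence (i) follows from Kodaira vanishing.

The Koszul resolution of $\cO_{\Sigma_j}(W)$ involves $W$, $W-G_j$, $W-D$ and $W-D-G_j$. By (i) these have no higher cohomology, except possibly the last two when $p=1$. In that case they equal $-J_j$ and $-J_{j+1}$, which have none by the definition of a ladder. This proves (ii).

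The first part of (iii) follows from (D3) and the Lefschetz condition. The second follows from Kodaira vanishing on the strata of $\Sigma_j$ and the Mayer--Vietoris resolution of $\cO_{\Sigma_j}$.
\end{proof}

Fix integers $k,Q\geq1$. Let
\[0=s_0<s_1<\dots<s_r=k\]
be all the rational numbers in $[0,k]$ with denominator at most $Q$. Let $q_i$ be the denominator of $s_i$, and put $W_i=q_i(D-J_{s_i})$. If $s_i\in[j,j+1]$, then $W_i$ is a sum of $q_i$ divisors, each equal to $D-J_j$ or $D-J_{j+1}$. So it is ample and globally generated.

Let $\varpi\colon\hY\to Y$ be the normalized blow-up of the product of the ideals $\cO(-q_iD)+\cO(-q_iJ_{s_i})$. Then
\[\varpi^\ast W_i=Z_i-P_i\]
with $Z_i$ and $P_i$ disjoint effective Cartier divisors. The divisor $Z_i$ is base point free, and $P_i$ lies over $o$. Also $P_0=0$. The variety $\hY$ is \'etale locally toric, so it has rational singularities.

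Let $\theta_i$ be a local equation of $W_i$. Locally over $Y$, the functions $\theta_i$ define a finite morphism $\hY\to Y\times(\PP^1)^{r+1}$. For $i<l$, the function $\theta_i^{q_l}/\theta_l^{q_i}$ is regular on $Y$. Therefore $Z_l\subset Z_i$ and $P_i\subset P_l$ as sets.

Let $h_i\colon\hY\to X_i$ be the morphism with connected fibres, onto a normal variety projective over $X$, defined by $Z_i+\dots+Z_r$. Put $X_{r+1}=X$. We obtain projective birational morphisms
\[X_0\xrightarrow{g_0}X_1\xrightarrow{g_1}\cdots\longrightarrow X_r\xrightarrow{g_r}X_{r+1}=X.\]

\begin{lemma}\label{contract}
The morphism $h_i$ maps $P_i$ to a finite set and is an isomorphism away from $P_i$. In particular $X_0=\hY$.
\end{lemma}
\begin{proof}
The divisor $P_i$ is complete and disjoint from $Z_l$ for $l\geq i$, so it has finite image. Conversely, let $C\not\subset P_i$ be a complete curve with $Z_l\cdot C=0$ for all $l\geq i$. From
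\[0=Z_i\cdot C=\varpi^\ast W_i\cdot C+P_i\cdot C\]
we see that $\varpi(C)$ is a point and that $C$ misses $P_i$. So $C$ misses $P_l$ for $l\leq i$. Thus every $\theta_l$ has degree zero on $C$. This contradicts the finiteness of $\hY\to Y\times(\PP^1)^{r+1}$.
\end{proof}

For $l\geq i$ we may therefore view $Z_l$ as a Cartier divisor on $X_i$. Their sum is ample, so $U_i=X_i\setminus Z_i$ is affine.

\begin{lemma}\label{rational}
The variety $U_i$ depends on $s_i$ but not on $Q$. Each $X_i$ has rational singularities, so each $g_i$ is a contraction.
\end{lemma}
\begin{proof}
Write $s=s_i$. The integral closure of the monomial algebra $\cO_Y[\theta_i^{-1}]$ is
\[\mathcal R=\sum_{p\geq0}\cO_Y(pD-\lceil pJ_s\rceil).\]
The morphism $\hY\setminus Z_i\to\Spec_Y\mathcal R$ is proper and birational, and both sides are \'etale locally toric. Hence $H^\ast(\hY\setminus Z_i,\cO)=H^\ast(Y,\mathcal R)$. In particular $U_i=\Spec H^0(Y,\mathcal R)$.

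It remains to show that $H^{>0}(Y,\mathcal R)=0$. Filter $\mathcal R$ by the order of the pole along $D$. The graded pieces are $\cO_Y$ and, for $p\geq1$, the cokernels of
\[\cO((p-1)D-\lceil pJ_s\rceil)\hookrightarrow\cO(pD-\lceil pJ_s\rceil).\]
Lemma \ref{vanish}(i) applies to all these line bundles except $\cO(-\lceil J_s\rceil)$. But $\lceil J_s\rceil=J_{\lceil s\rceil}$ is acyclic.
\end{proof}

For the rest of this section let $i<r$. Write $s_i=j+b/q$ and $s_{i+1}=j+b'/q'$ in lowest terms, with $0\leq b<q$. As these are Farey neighbours, $b'q-bq'=1$. Put
\[Y_i=g_i^{-1}(U_{i+1}),\qquad Z=Z_i\cap Y_i,\qquad T_i=\hY\setminus(P_i\cup Z_{i+1}).\]
Then $Z$ is ample on $Y_i$, with complement $U_i$. By Lemma \ref{contract}, $T_i$ is an open subset of $Y_i$ which contains $Z$ and has finite complement.

\begin{lemma}\label{chart}
Let $x$, $y$ and $\gamma$ be local equations of $D$, $J_j$ and $G_j$. With $\eta=\theta_i$ and $\xi=\theta_{i+1}^{-1}$, we have locally over $Y$
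\[T_i=\Spec\cO_Y[\xi,\eta]/(x-y\,\xi^b\eta^{b'},\ \gamma-\xi^q\eta^{q'}).\]
The divisor $\{\xi=0\}$ is reduced, and $\{\xi=\eta=0\}=\Sigma_j$. Moreover
\[Z=\Spec_{\Sigma_j}\bigoplus_{t\geq0}\cO_{\Sigma_j}(tW_{i+1}),\qquad\cO_Z(Z)=\cO_Z(W_i).\]
\end{lemma}
\begin{proof}
We may take $\eta=(x/y)^q\gamma^{-b}$ and $\xi=(x/y)^{-q'}\gamma^{b'}$. The two equations hold because $b'q-bq'=1$. Let $T'$ be the scheme they define. Over $Y\setminus D$ it is an open subset of $Y$.

Near a point of $D$, choose \'etale coordinates $x,u_1,\dots,u_n$ such that $y$ and $\gamma$ are monomials in the $u_l$. The first equation eliminates $x$ and leaves the hypersurface $\gamma=\xi^q\eta^{q'}$ in the coordinates $u_l,\xi,\eta$. Since $\gamma$ is squarefree, this hypersurface is regular in codimension one, and $\{\xi=0\}$ is reduced. So $T'$ is normal and birational to $Y$.

The functions $\theta_l$ with $l\leq i$ and $\theta_l^{-1}$ with $l>i$ are integral over $\cO_Y[\xi,\eta]$. Hence $T'=T_i$. Finally, $Z=\{\eta=0\}=\Spec\cO_Y[\xi]/(x,\gamma)$ because $b',q'\geq1$, and $\xi$ is a local generator of $\cO(W_{i+1})$.
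\end{proof}

Let $F\subset Y_i$ be the closure of $\{\xi=0\}=P_{i+1}\cap T_i$. It is reduced and projective of pure dimension $n$. By Lemma \ref{contract}, $g_i$ is an isomorphism away from $F$. The next lemma is the reason for the Lefschetz condition.

\begin{lemma}\label{fibre}
The scheme $F$ is Cohen--Macaulay, and $\RG(\cO_F)=\CC$. In particular $g_i(F)$ is one point.
\end{lemma}
\begin{proof}
The ample divisor $Z\cap F=\Sigma_j$ is connected, so $F$ is connected. Thus $H^0(\cO_F)=\CC$, and $H^0(\cO_F(tZ))=0$ for $t<0$. Consider the sequences
\[0\longrightarrow\cO_F((t-1)Z)\longrightarrow\cO_F(tZ)\longrightarrow\cO_{\Sigma_j}(tW_i)\longrightarrow0.\]
They are exact on global sections. This is clear for $t\leq0$. For $t>0$ it follows from Lemma \ref{vanish}(ii), since sections of $tW_i$ on $Y$ give sections of $tZ_i$ on $X_i$.

By Lemma \ref{vanish}(ii) and (iii), the map $H^l(\cO_F((t-1)Z))\to H^l(\cO_F(tZ))$ is therefore injective for $0<l<n$ and all $t$. It is also injective for $l=n$ and $t\geq1$. Serre vanishing now gives $H^n(\cO_F)=0$, and $H^l(\cO_F(tZ))=0$ for $0<l<n$ and all $t$. The vanishing for $l<n$ and $t\ll0$ implies that $F$ is Cohen--Macaulay \cite[proof of III.7.6]{Har77}.
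\end{proof}

\section{Hearts on the resolution}

We keep the notation of Section 5, and choose first $k$ and then $Q$ so that every $g_i$ is tame. For $i<r$, Corollary \ref{formal}(iii) allows us to replace $g_i$ by $Y_i\to U_{i+1}$.

\begin{lemma}\label{last}
If $k\gg0$, then $g_r$ is tame for every $Q$.
\end{lemma}
\begin{proof}
Let $y$ be a local equation of $J_k$. As in Lemma \ref{chart}, $\hY\setminus P_r$ is the smooth variety $\Spec\cO_Y[\theta_r]/(x-y\theta_r)$. So the ample divisor $Z_r\subset X_r$ is isomorphic to $D$, with normal bundle $\cO_D(D-J_k)$.

The projection $\psi\colon D\to\PP^N$ is affine. By Lemma \ref{nonneg}(ii), there is a Li t-structure for which $\psi_\ast\cO_D$ is nonnegative. Let $w$ be its constant from Proposition \ref{first}; it does not depend on $k$. For $k\gg0$, Serre vanishing and Lemma \ref{nonneg}(i) show that $\psi_\ast\cO_D(D-J_k)\otimes\cO(-w)$ is nonnegative. So Proposition \ref{first} applies.
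\end{proof}

Fix such a $k$.

\begin{lemma}\label{large}
There is an integer $\bar q$, independent of $Q$, such that $g_i$ is tame whenever $i<r$ and $q_i\geq\bar q$.
\end{lemma}
\begin{proof}
There are finitely many $j<k$, so we may fix $j$ and assume $s_i\in[j,j+1)$. For integers $\alpha,\beta\geq0$, consider the globally generated sheaves
\[\mathcal L_{\alpha,\beta}=\cO_{\Sigma_j}\bigl(\alpha(D-J_j)+\beta(D-J_{j+1})\bigr)\]
on $\Sigma_j\subset\PP^N$. For fixed $l$, Fujita vanishing \cite[Theorem 1.4.35]{Laz04} gives $H^{>0}(\mathcal L_{\alpha,\beta}(-l))=0$ when $\alpha+\beta\gg0$. By Lemma \ref{nonneg}(i), all but finitely many $\mathcal L_{\alpha,\beta}$ are nonnegative for every Li t-structure. By Lemma \ref{nonneg}(ii), we can choose one for which all of them are.

Let $w$ be its constant from Proposition \ref{first}. Choose $\bar q$ such that $\mathcal L_{\alpha,\beta}(-w)$ is nonnegative for $\alpha+\beta\geq\bar q$. By Lemma \ref{chart}, the morphism $\psi\colon Z\to\Sigma_j\subset\PP^N$ is affine, and $\psi_\ast\cO_Z$ is a direct sum of sheaves $\mathcal L_{\alpha,\beta}$. Likewise $\psi_\ast\cO_Z(Z)$ is a direct sum of sheaves $\mathcal L_{\alpha,\beta}$ with $\alpha+\beta\geq q_i$. So Proposition \ref{first} applies.
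\end{proof}

\begin{lemma}\label{small}
Let $s\in[0,k)$ be rational. If $Q\gg0$, then the contraction $g_i$ with $s_i=s$ is tame.
\end{lemma}
\begin{proof}
Write $s=j+b/q$ and $W=q(D-J_s)$. Let $j+b'/q'$ be the successor of $s$ when $Q=q$, and let $W'$ be the corresponding divisor. For general $Q\geq q$, the successor is
\[j+\frac{b'+cb}{q'+cq}\]
for some $c\geq0$, and its divisor is $W'+cW$. We have $c\to\infty$ as $Q\to\infty$. Write $Y(c)$ for $Y_i$, write $\xi_c$ for $\xi$, and let $\cI_c$ be the ideal of $F\subset Y(c)$.

We have $\xi_c=\xi_0/\eta^c$. By Lemmas \ref{rational} and \ref{chart}, there is an affine morphism $\rho\colon Y(c)\to Y(0)$ with $\rho^\ast Z=Z$, which is an isomorphism away from $Z$. Near $Z$, since $\xi_0,\eta$ is a regular sequence,
\[\rho_\ast\cO_{Y(c)}=\cO_{Y(0)}[\xi_c]/(\eta^c\xi_c-\xi_0).\]
In particular, $\rho$ identifies the two copies of $F$.

A very ample multiple $aZ$ on $Y(0)$ defines an affine morphism to a projective space which embeds $F$. Let $\psi$ be its composition with $\rho$. The embedding of $F$, and hence the constant $w$ of Proposition \ref{second}, do not depend on $c$. By that proposition and Lemma \ref{fibre}, it suffices to show that for each fixed $l\geq0$,
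\[H^{>0}(Y(0),\rho_\ast\cI_c(-lZ))=0\qquad\text{for }c\gg0.\]

Filter $\rho_\ast\cI_c$ by the degree $t\geq1$ in $\xi_c$. The first piece is $\cI_0(cZ)$, and Serre vanishing on $Y(0)$ applies to it. For $t\geq2$, the $t$-th piece is $\cO_{cZ}\cdot\xi_c^t$. Filtering it by powers of $\eta$, we get the sheaves
\[\cO_Z\bigl(tW'+(tc-p)W\bigr),\qquad0\leq p<c.\]
By Lemma \ref{chart}, their cohomology after twisting by $-lZ$ is a direct sum of groups $H^\ast(\Sigma_j,\alpha W'+\beta W)$ with $\alpha\geq2$ and $\beta>c-l$. For $c\geq l$, these vanish in positive degrees by Lemma \ref{vanish}(ii).
\end{proof}

It remains to resolve $\hY$.

\begin{lemma}\label{toroidal}
There is a tame contraction $\tX\to\hY$, where $\tX$ is obtained from $Y$ by blowing up smooth centres over $o$.
\end{lemma}
\begin{proof}
The ideals defining $\hY$ are monomial with respect to $D+E$. By \cite{Gow05}, they become invertible after a sequence of blow-ups $\tX=Y^c\to\dots\to Y^0=Y$, each centred on the intersection of two components of the total transform of $D+E$. As $D$ is smooth, the centres lie over $o$.

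Let $\hY^\alpha$ be the normalization of the main component of $Y^\alpha\times_Y\hY$. Then $\hY^0=\hY$ and $\hY^c=\tX$. All the $\hY^\alpha$ are \'etale locally toric, so the morphisms $\hY^{\alpha}\to\hY^{\alpha-1}$ are contractions. Since $\hY^\alpha$ is finite over $Y^\alpha\times_{Y^{\alpha-1}}\hY^{\alpha-1}$, their fibres have dimension at most one. Apply Corollary \ref{formal}.
\end{proof}

Putting these lemmas together gives the local form of the main theorem.

\begin{theorem}\label{local}
If a model $Y\to X$ has a Lefschetz ladder, then some sequence of blow-ups of $Y$ along smooth centres over $o$ yields a tame resolution $\tX\to X$.
\end{theorem}
\begin{proof}
Choose $k$ by Lemma \ref{last} and $\bar q$ by Lemma \ref{large}. Only finitely many $s\in[0,k)$ have denominator less than $\bar q$. Choose $Q$ so large that Lemma \ref{small} applies to all of them. Then every $g_i$ is tame. We conclude by Lemma \ref{toroidal} and Corollary \ref{formal}(i).
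\end{proof}

\section{Compatibility of stability conditions}

\begin{proof}[Proof of Theorem \ref{main2}]
We first construct a tame resolution $\pi\colon\tX\to X$. If $\dim X\leq2$, every projective resolution is tame by Corollary \ref{formal}(ii). Otherwise, apply Theorems \ref{ladder} and \ref{local} on an affine neighbourhood of each singular point, starting from a model that dominates the given resolution. The local resolutions glue to the smooth locus of $X$. The result is projective, because each local resolution has an ample divisor supported on its exceptional fibre. It is tame by Corollary \ref{formal}(iii).

On a finite-dimensional Noetherian scheme with a dualizing complex, any two bounded t-structures on $\Db$ have aisles contained in shifts of one another \cite[9.3.1]{Nee22}. So the t-structure with heart $\cA$ is tame. Lemma \ref{glue} with $\cT=\Db(X)$ gives a tame t-structure on $\widetilde{\cT}\supset\Db(\tX)$ for which $\pi_\ast$ is t-exact. It restricts to a bounded t-structure on $\Db(\tX)$ with the same heart $\cB$.

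For $M\in\cA$ we have $\pi^!M\in\widetilde{\cT}$. The functor $\pi^\natural:=H^0_\cB\circ\pi^!\colon\cA\to\cB$ is right adjoint to the exact functor $\pi_\ast\colon\cB\to\cA$, and $\pi_\ast\pi^\natural=\mathrm{id}$. An exact functor with a fully faithful right adjoint is the Serre quotient by its kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\pi$ and $\cB$ as above, and put $Z_{\tX}=Z_X\circ\pi_\ast$, using the lattice of $\sigma_X$. Then (1) holds, and so does condition (a) for a weak stability condition. Call an object of $\cB$ \emph{null} if $\pi_\ast$ kills it.

For $M\in\cB$ and a subobject $A\subset\pi_\ast M$, let $M_A$ be the kernel of $M\to\pi^\natural(\pi_\ast M/A)$. Then $\pi_\ast M_A=A$, and by adjunction $M/M_A$ has no nonzero null subobject. If $A$ destabilizes $\pi_\ast M$, then $M_A$ destabilizes $M$. This proves (2).

Conversely, suppose that $\pi_\ast M$ is semistable and $M$ has no nonzero null subobject. Every nonzero subobject of $M$ then pushes forward to a nonzero subobject of the same slope, so $M$ is semistable. Applying this to $M=\pi^\natural A$ for semistable $A$ proves (3).

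Now let $M\in\cB$ be arbitrary, and let $0=A_0\subset\dots\subset A_l=\pi_\ast M$ be the Harder--Narasimhan filtration of its pushforward. Consider
\[0\subset M_{A_0}\subset M_{A_1}\subset\dots\subset M_{A_l}=M.\]
By the previous paragraph, $M_{A_j}/M_{A_{j-1}}$ is semistable of the same slope as $A_j/A_{j-1}$. The object $M_{A_0}$ is null, so it is zero or semistable of slope $+\infty$. Omit it if it is zero or if $A_1$ has slope $+\infty$. This gives a Harder--Narasimhan filtration of $M$.

Finally, by (2), a quadratic form giving the support property for $\sigma_X$ also gives it for $\sigma_{\tX}$.
\end{proof}

\begin{remark}\label{BO}
The t-structure on $\widetilde{\cT}$ also shows that $\pi_\ast\colon\Db(\tX)\to\Db(X)$ is a Verdier quotient. Indeed, let $A\in\Db(X)$ and $M\in\Db(\tX)$. For $l\gg0$, the object $\tau^{\geq-l}\pi^\ast A$ is bounded with pushforward $A$, and $\Hom(\tau^{\geq-l}\pi^\ast A,M)=\Hom(A,\pi_\ast M)$. For log terminal singularities this consequence is a case of \cite{Lan26}.
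\end{remark}

\begin{remark}
The log canonical hypothesis was used only to find a ladder. Theorems \ref{main1} and \ref{main2}, apart from the statement on domination, therefore hold for all isolated rational singularities that admit a Lefschetz ladder. These include the cones of Example \ref{cone}. For such a cone, Lemma \ref{chart} shows that $\hY$ is already smooth, so one can take $\tX=\hY$.
\end{remark}

\begin{thebibliography}{KMM87}

\bibitem[AP06]{AP06}
D.~Abramovich and A.~Polishchuk.
Sheaves of t-structures and valuative criteria for stable complexes.
{\em J. Reine Angew. Math.}, 590:89--130, 2006.

\bibitem[BBD82]{BBD82}
A.~Beilinson, J.~Bernstein, and P.~Deligne.
Faisceaux pervers.
{\em Ast\'erisque}, 100, 1982.

\bibitem[BCZ19]{BCZ19}
E.~Barnard, A.~Carroll, and S.~Zhu.
Minimal inclusions of torsion classes.
{\em Algebr. Comb.}, 2(5):879--901, 2019.

\bibitem[Bir12]{Bir12}
C.~Birkar.
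Existence of log canonical flips and a special LMMP.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 115:325--368, 2012.

\bibitem[Bri02]{Bri02}
T.~Bridgeland.
Flops and derived categories.
{\em Invent. Math.}, 147(3):613--632, 2002.

\bibitem[Bri07]{Bri07}
T.~Bridgeland.
Stability conditions on triangulated categories.
{\em Ann. of Math. (2)}, 166(2):317--345, 2007.

\bibitem[Cho24]{Cho24}
T.-Y.~Chou.
Stability condition on a singular surface and its resolution.
arXiv preprint, November 2024.

\bibitem[Cho26]{Cho26}
T.-Y.~Chou.
Stability manifolds and resolutions of singularities, 2026.
arXiv:2611.21297.

\bibitem[Efi20]{Efi20}
A.~I.~Efimov.
Homotopy finiteness of some DG categories from algebraic geometry.
{\em J. Eur. Math. Soc.}, 22(9):2879--2942, 2020.

\bibitem[Fio16]{Fio16}
L.~Fiorot.
$N$-quasi-abelian categories vs $N$-tilting torsion pairs, 2016.
arXiv:1602.08253.

\bibitem[FLZ22]{FLZ22}
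L.~Fu, C.~Li, and X.~Zhao.
Stability manifolds of varieties with finite Albanese morphisms.
{\em Trans. Amer. Math. Soc.}, 375(8):5669--5690, 2022.

\bibitem[Gow05]{Gow05}
R.~A.~Goward, Jr.
A simple algorithm for principalization of monomial ideals.
{\em Trans. Amer. Math. Soc.}, 357(12):4805--4812, 2005.

\bibitem[Har77]{Har77}
R.~Hartshorne.
{\em Algebraic geometry}.
Springer, 1977.

\bibitem[Kal08]{Kal08}
D.~Kaledin.
Derived equivalences by quantization.
{\em Geom. Funct. Anal.}, 17(6):1968--2004, 2008.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori.
{\em Birational geometry of algebraic varieties}.
Cambridge University Press, 1998.

\bibitem[KMM87]{KMM87}
Y.~Kawamata, K.~Matsuda, and K.~Matsuki.
Introduction to the minimal model problem.
In {\em Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure Math. 10, pages 283--360, 1987.

\bibitem[Lan26]{Lan26}
P.~Lank.
Bondal--Orlov localization for klt type singularities, 2026.
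arXiv:2612.37725.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld.
{\em Positivity in algebraic geometry I}.
Springer, 2004.

\bibitem[Li26]{Li26}
C.~Li.
A remark on stability conditions on smooth projective varieties, 2026.
arXiv:2601.22994.

\bibitem[LLL+26]{LLL+26}
C.~Li, Zh.~Liu, Zi.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari, and X.~Zhao.
Stability conditions and moduli spaces on projective families, 2026.
arXiv:2607.28411.

\bibitem[Lur17]{Lur17}
J.~Lurie.
{\em Higher algebra}, 2017.

\bibitem[Nee22]{Nee22}
A.~Neeman.
Bounded t-structures on the category of perfect complexes, 2022.
arXiv:2202.08861.

\bibitem[Pol07]{Pol07}
A.~Polishchuk.
Constant families of t-structures on derived categories of coherent sheaves.
{\em Mosc. Math. J.}, 7(1):109--134, 2007.

\bibitem[Tod13]{Tod13}
Y.~Toda.
Stability conditions and extremal contractions.
{\em Math. Ann.}, 357(2):631--685, 2013.

\bibitem[TU10]{TU10}
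Y.~Toda and H.~Uehara.
Tilting generators via ample line bundles.
{\em Adv. Math.}, 223(1):1--29, 2010.

\bibitem[TX22]{TX22}
R.~Tramel and B.~Xia.
Bridgeland stability conditions on surfaces with curves of negative self-intersection.
{\em Adv. Geom.}, 22(3):383--408, 2022.

\bibitem[VdB04]{VdB04}
M.~Van~den Bergh.
Three-dimensional flops and noncommutative rings.
{\em Duke Math. J.}, 122(3):423--455, 2004.

\bibitem[Vil25]{Vil25}
N.~Vilches.
Stability conditions on surfaces and contractions of curves.
Preprint, 2025.

\end{thebibliography}
\end{document}
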